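\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Lift}{\operatorname{L}}
\newcommand{\Proj}{\operatorname{Pr}}
\newcommand{\ov}{\overline}

\subjclass[2020]{11S15 (primary), 13F30, 03C60 (secondary)}

\begin{document}

\title{On lifting homomorphisms of residue rings without Krasner's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
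Let $R_1$ and $R_2$ be complete discrete valuation rings of mixed characteristic with perfect residue fields. J.~Lee and W.~Lee proved that a homomorphism from a residue ring of $R_1$ to a sufficiently long residue ring of $R_2$ has a unique approximate lifting $R_1\to R_2$. We give a short proof of the full theorem which uses neither Krasner's lemma nor any extension of the fraction field of $R_2$. The nonconstant Taylor coefficients of an Eisenstein polynomial have the same valuations at an approximate root as at a true root. This makes Newton's map a contraction, and its fixed point gives the existence, the uniqueness and the error of the lifting in one step. The lifting functor and the Ax--Kochen--Ershov principle of Lee and Lee then follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a valuation ring $(R,\fm)$ of mixed characteristic from its residue rings $R_{(n)}=R/\fm^n$. The problem comes from model theory. By the work of Ax and Kochen \cite{AK} and of Ershov \cite{E}, the residue field and the value group determine the theory of an unramified henselian field of characteristic zero with perfect residue field. Under finite ramification the residue field is not enough, and Basarab replaced it by the family of all residue rings.

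\begin{fact}[{\cite[Theorem 3.1]{B}}]\label{basarab}
Let $K_1$ and $K_2$ be henselian valued fields of mixed characteristic $(0,p)$ with the same finite ramification index, with valuation rings $R_i$ and value groups $\Gamma_i$. Then $K_1\equiv K_2$ if and only if $\Gamma_1\equiv\Gamma_2$ and $R_{1,(n)}\equiv R_{2,(n)}$ for all $n\ge1$.
\end{fact}

\noindent J.~Lee and W.~Lee \cite{LL} showed that one explicit $n$ suffices when the residue fields are perfect. They deduced this from the following main theorem. The invariant $M(R_1)$ and the notion of lifting are recalled in Definitions \ref{defM} and \ref{deflift}.

\begin{theorem}[{\cite[Theorem 3.7]{LL}}]\label{LLmain}
Let $R_1$ and $R_2$ be complete discrete valuation rings of mixed characteristic $(0,p)$ with perfect residue fields and ramification indices $e_1>1$ and $e_2$. If $n_2>M(R_1)e_1e_2$, then every homomorphism $\phi:R_{1,(n_1)}\to R_{2,(n_2)}$ has exactly one lifting $R_1\to R_2$. If $\phi$ is an isomorphism, so is its lifting.
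\end{theorem}

\noindent The structure theory of complete discrete valuation rings turns $\phi$ into an approximate root $\beta\in R_2$ of an Eisenstein polynomial $f$ that defines $R_1$. The task is to find a true root near $\beta$. The argument of \cite{LL} does this in four steps:
\begin{enumerate}
\item split $f$ over an algebraic closure of the fraction field of $R_2$;
\item use the uniqueness of extended valuations to show that the distances between the roots found there are those measured by $M(R_1)$;
\item show that one of these roots is close to $\beta$;
\item bring that root down to $R_2$ by Krasner's lemma.
\end{enumerate}
Velavan \cite[Proposition 2.6]{V} and Lee and Lee \cite[Lemma 2.16]{LL2} recently gave shorter and sharper versions, which allow imperfect residue fields. These are the works closest to ours, and both keep this route. Anscombe, Dittmann and Jahnke \cite[Proposition 3.3]{ADJ} use the Hensel--Rychlik lemma instead. They need a root modulo $p^{e_1(1+v_p(e_1))}$, which is more than Theorem \ref{LLmain} provides. The familiar condition $v(f(\beta))>2v(f'(\beta))$ of Hensel's lemma is not provided either, even in the tame case.

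\begin{question}\label{q}
Can the root be constructed directly in $R_2$, with no loss in the bound\textup{?}
\end{question}

\noindent We show that it can. If $h$ has coefficients in the Witt ring and $\deg h<\deg f$, then the monomials of $h(\beta)$ have distinct valuations. So $h(\beta)$ has the same valuation as $h(\pi)$, where $\pi\in R_1$ is a true root of $f$. Applied to the Taylor coefficients of $f$, this shows that $t\mapsto t-f(\beta+t)/f'(\beta)$ is a contraction of the ideal of errors permitted in a lifting. Steps (1)--(4), and the separate argument for uniqueness, are replaced by this one observation. The proof quotes only the textbook structure theory, Facts \ref{witt} and \ref{eisenstein}, and no result of \cite{LL}.

The ingredients are classical, and what we offer is the argument, not a new bound. Formula \eqref{min} is the usual means of computing Krasner's ramification polygon; see \cite[Section 3]{PS}. Taylor coefficients at a true root are also used in \cite[Lemma 2.17]{LL2}, to estimate $M(R_1)$. Proving Hensel's lemma by a contraction is standard \cite{C}, and Brink \cite{Br} obtains a general Hensel's lemma from Newton polygons. The statement of our Lemma \ref{root} is the Eisenstein case of \cite[Lemma 2.16]{LL2}, and its threshold appears for Galois extensions in Fontaine's \cite[Proposition 1.5]{F}. The reduction to a root of $f$ is that of \cite{LL}.

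Section \ref{prelim} fixes notation and records the valuation formula. Section \ref{lifting} proves Theorem \ref{LLmain}, under a weaker hypothesis, as Theorem \ref{main}; the whole proof consists of Lemma \ref{values}, Lemma \ref{root} and the three paragraphs that follow the theorem. In Sections \ref{functor} and \ref{ake} we recover the lifting functor and the Ax--Kochen--Ershov principle of \cite{LL}.

\section{Preliminaries}\label{prelim}

\begin{notation}
Fix a prime $p$. Until Section \ref{ake}, the letter $R$ denotes a complete discrete valuation ring of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Its maximal ideal is $\fm$, its fraction field is $K$, and its ramification index $e$ is defined by $pR=\fm^e$. Subscripts on $R$ are inherited by these symbols. All valuations are real-valued, are written $v$, and satisfy $v(p)=1$. Thus $\fm^n=\{x\in K: v(x)\ge n/e\}$. The exponent of $p$ in an integer $a$ is $v_p(a)$, and $W(k)$ is the ring of Witt vectors of $k$.
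\end{notation}

\begin{remark}\label{isometry}
Every homomorphism $g:R_1\to R_2$ preserves $v$, because for $0\neq x\in R_1$ the element $x^{e_1}$ is a unit times a power of $p$. In particular $g$ is injective and continuous. A homomorphism $\phi:R_{1,(n_1)}\to R_{2,(n_2)}$ sends nilpotents to nilpotents, so it induces a homomorphism $\ov\phi:k_1\to k_2$.
\end{remark}

\begin{fact}[{\cite[II, \S5, Proposition 10]{S}}]\label{witt}
Let $A$ be a complete noetherian local ring, possibly Artinian, with perfect residue field $k'$. Every homomorphism $k\to k'$ is induced by exactly one homomorphism $W(k)\to A$.
\end{fact}

\noindent In particular, $W(k)$ is canonically a subring of $R$.

\begin{fact}[{\cite[II, \S5, Theorem 4 and I, \S6, Propositions 17, 18]{S}}]\label{eisenstein}
If $\pi$ is a uniformizer of $R$, then $X\mapsto\pi$ induces an isomorphism $W(k)[X]/(f)\cong R$, where $f$ is a monic Eisenstein polynomial of degree $e$. Conversely, for each such polynomial $f$ the ring $W(k)[X]/(f)$ is a complete discrete valuation ring of characteristic $0$.
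\end{fact}

\begin{lemma}\label{values}
Let $f\in W(k)[X]$ be a monic Eisenstein polynomial of degree $e$, and let $x$ lie in a valuation ring containing $W(k)$. If $v(f(x))>1$, then $v(x)=1/e$, and for all $a_0,\dots,a_{e-1}\in W(k)$,
\begin{equation}\label{min}
v\Big(\sum_{j<e}a_jx^j\Big)=\min_{j<e}\Big(v(a_j)+\frac je\Big).
\end{equation}
In particular, the left side does not depend on $x$.
\end{lemma}

\begin{proof}
Write $f=X^e+p\,u(X)$, where $u(0)$ is a unit. Then $v(x^e)\ge1$, so $u(x)$ is a unit, and $v(x^e+p\,u(x))>1$ forces $v(x^e)=1$. Hence the nonzero terms $a_jx^j$ have distinct valuations modulo $\BZ$.
\end{proof}

\section{Lifting homomorphisms}\label{lifting}

\begin{definition}\label{defM}
Suppose $e>1$, and let $\pi$ and $f$ be as in Fact \ref{eisenstein}. With $\pi'$ running over the $e-1$ roots of $f$ in $K^{alg}$ other than $\pi$, put
\[
M(R)=\max_{\pi'}v(\pi-\pi'),\qquad D(R)=v(f'(\pi))=\sum_{\pi'}v(\pi-\pi').
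\]
\end{definition}

\noindent The first number is the invariant of \cite[Definition 3.1]{LL}. Neither depends on $\pi$, since $R=W(k)[\pi]$ gives $v(\pi-\sigma\pi)=\min_{x\in R}v(x-\sigma x)$ for each $W(k)$-embedding $\sigma:R\to K^{alg}$. All roots of $f$ have valuation $1/e$, so $1/e\le v(\pi-\pi')\le M(R)$. Therefore
\begin{equation}\label{DM}
1\le D(R)+M(R)\le e\,M(R).
\end{equation}

From here to the end of the proof of Theorem \ref{main}, assume $e_1>1$. Put $W=W(k_1)$, $M=M(R_1)$ and $D=D(R_1)$, and write $R_1=W[\pi]\cong W[X]/(f)$ as in Fact \ref{eisenstein}.

\begin{lemma}\label{root}
Suppose $R_2$ is a $W$-algebra and $\beta\in R_2$ satisfies $v(f(\beta))>D+M$. Then $f$ has exactly one root $\alpha\in R_2$ with $v(\alpha-\beta)>M$. Moreover, $v(\alpha-\beta)=v(f(\beta))-D$.
\end{lemma}

\begin{proof}
Expand $f(X+T)=f(X)+\sum_{i\ge1}f_i(X)T^i$, so that $f_1=f'$ and each $f_i\in W[X]$ has degree less than $e_1$. By \eqref{DM} and Lemma \ref{values}, $v(f_i(\beta))=v(f_i(\pi))$. Reading off the coefficients of
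\[
f(\pi+T)=f'(\pi)\,T\prod_{\pi'}\Big(1+\frac{T}{\pi-\pi'}\Big),
\]
we get
\begin{equation}\label{taylor}
v(f'(\beta))=D,\qquad v\big(f_i(\beta)/f'(\beta)\big)\ge-(i-1)M .
\end{equation}

Let $J$ be the ideal $\{t\in K_2:v(t)>M\}$ of $R_2$, and put
\[
\Phi(t)=t-\frac{f(\beta+t)}{f'(\beta)}=-\frac{f(\beta)}{f'(\beta)}-\sum_{i\ge2}\frac{f_i(\beta)}{f'(\beta)}\,t^i .
\]
By hypothesis, $\Phi(0)\in J$. For $s,t\in J$ we have $s^i-t^i\in(s-t)J^{i-1}$, so \eqref{taylor} gives
\[
\Phi(s)-\Phi(t)\in(s-t)\,\fm_2 .
\]
Thus $\Phi$ is a contraction of the complete space $J$ into itself. It has exactly one fixed point $t$, which is to say that $f$ has exactly one root $\alpha=\beta+t$ in $\beta+J$. Finally $t-\Phi(0)\in t\,\fm_2$, so $v(t)=v(\Phi(0))=v(f(\beta))-D$.
\end{proof}

\begin{definition}[{\cite[Definition 3.4]{LL}}]\label{deflift}
A \emph{lifting} of $\phi:R_{1,(n_1)}\to R_{2,(n_2)}$ is a homomorphism $g:R_1\to R_2$ that induces $\ov\phi$ and has the following property: for each $x\in R_1$, some representative $\beta_x\in R_2$ of $\phi(x+\fm_1^{n_1})$ satisfies $v(g(x)-\beta_x)>M$.
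\end{definition}

\noindent Some error has to be allowed, as this variant of \cite[Example 3.5]{LL} shows.

\begin{example}
Let $p$ be odd, $\pi=\sqrt p$, $R=\BZ_p[\pi]$ and $n\ge3$. Then $\pi\mapsto\pi+\pi^{n-1}$ defines an automorphism of $R_{(n)}$. It is induced by neither of the two endomorphisms $\pi\mapsto\pm\pi$ of $R$. Here $M(R)=1/2$, and the identity is a lifting.
\end{example}

By \eqref{DM}, the next theorem contains Theorem \ref{LLmain}.

\begin{theorem}\label{main}
Suppose $n_2>e_2(D+M)$. Then every homomorphism $\phi:R_{1,(n_1)}\to R_{2,(n_2)}$ has exactly one lifting $g=\Lift(\phi)$. For every $x\in R_1$ and every representative $\beta_x$ of $\phi(x+\fm_1^{n_1})$,
\begin{equation}\label{error}
v(g(x)-\beta_x)\ge \frac{n_2}{e_2}-D .
\end{equation}
If $\phi$ is an isomorphism, so is $g$.
\end{theorem}

\begin{proof}
Make $R_2$ a $W$-algebra through the homomorphism $W\to R_2$ that induces $\ov\phi$. By the uniqueness in Fact \ref{witt}, $\phi$ is $W$-linear, and the homomorphisms $R_1\to R_2$ that induce $\ov\phi$ are precisely the $W$-linear ones. These are the maps
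\[
g_\alpha:h(\pi)\longmapsto h(\alpha)\qquad(h\in W[X]),
\]
one for each root $\alpha\in R_2$ of $f$.

Let $\beta\in R_2$ represent $\phi(\pi+\fm_1^{n_1})$. Then $h(\beta)$ represents $\phi(h(\pi)+\fm_1^{n_1})$ for every $h\in W[X]$. Taking $h=f$ gives $v(f(\beta))\ge n_2/e_2>D+M$. Two representatives of one class differ by an element of valuation at least $n_2/e_2>M$, and $\alpha-\beta$ divides $h(\alpha)-h(\beta)$. Hence $g_\alpha$ is a lifting if and only if $v(\alpha-\beta)>M$. By Lemma \ref{root} there is exactly one such root $\alpha$, and it satisfies $v(\alpha-\beta)\ge n_2/e_2-D$. This proves existence, uniqueness and \eqref{error}.

Suppose $\phi$ is an isomorphism. Then $\ov\phi$ is onto, and $\beta$ is a uniformizer because $n_2\ge2$. So is $\alpha$, since $v(\alpha-\beta)>M\ge1/e_1=v(\beta)$. Every element of $R_2$ can therefore be written as $\sum_{j\ge0}g(x_j)\alpha^j=g\big(\sum_{j\ge0}x_j\pi^j\big)$ with $x_j\in R_1$. Thus $g$ is onto, and it is injective by Remark \ref{isometry}.
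\end{proof}

\noindent If $e_1=1$, then $M(R_1)$ is not defined and no approximation is needed: by Fact \ref{witt}, every $\phi$ is induced by exactly one homomorphism $R_1=W(k_1)\to R_2$.

Formula \eqref{min} also bounds the required length in terms of the ramification indices, with no division into tame and wild cases.

\begin{lemma}\label{bound}
If $e>1$, then
\[
D(R)\le v_p(e)+1-\frac1e,\qquad M(R)\le v_p(e)+\frac1e .
\]
Hence Theorem \ref{main} applies whenever $n_2>e_2(1+2v_p(e_1))$.
\end{lemma}

\begin{proof}
The leading term of $f'$ is $eX^{e-1}$, so \eqref{min} gives the first bound. In the sum defining $D(R)$, one term equals $M(R)$ and the other $e-2$ terms are at least $1/e$. This gives the second.
\end{proof}

\noindent The uniform bound in \cite{LL} is $n_2>e_2(1+e_1v_p(e_1))$, which implies ours.

\begin{theorem}[{cf.\ \cite[Theorem 3.10]{LL}}]\label{ring}
Let $(A,\mathfrak n)$ be a principal Artinian local ring of length $n$ with perfect residue field $k$ of characteristic $p$. Suppose $pA=\mathfrak n^e$ and $n>e(1+2v_p(e))$. Then, up to isomorphism, there is exactly one complete discrete valuation ring $R$ of characteristic $0$ with $R_{(n)}\cong A$.
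\end{theorem}

\begin{proof}
By Fact \ref{witt}, $A$ is a $W(k)$-algebra. Let $\varpi$ generate $\mathfrak n$. The elements $1,\varpi,\dots,\varpi^{e-1}$ span $A/pA$ over $W(k)$, and so they span $A$, as $p$ is nilpotent. Hence $\varpi^e=p\,u(\varpi)$ with $u\in W(k)[X]$ of degree less than $e$. Here $u(0)$ is a unit, because $\mathfrak n^e\ne\mathfrak n^{e+1}$. By Fact \ref{eisenstein}, $R=W(k)[X]/(X^e-p\,u(X))$ is a complete discrete valuation ring. It maps onto $A$, and comparing lengths shows that the kernel is $\fm^n$.

Since $n>e$, every $R$ with $R_{(n)}\cong A$ has ramification index $e$. If $e=1$, then $R\cong W(k)$. If $e>1$, uniqueness follows from Theorem \ref{main} and Lemma \ref{bound}.
\end{proof}

\begin{remark}
Theorem \ref{main} loses nothing against the best known bounds. One has $M(R)\le 1/e+1/(p-1)$ by \cite[Lemma 2.2]{HK} and \cite[Lemma 2.17]{LL2}, so the theorem applies whenever $n_2>e_2\big(1+v_p(e_1)+1/(p-1)\big)$. When $e_1=e_2$ is divisible by $p$, this is the length shown to be optimal in \cite[Main Theorem A]{LL2}. We do not use this refinement.
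\end{remark}

\section{Functoriality}\label{functor}

Fix $e>1$ and $n>e(1+2v_p(e))$, and put $r=e\,v_p(e)+2$. Let $\CC_{p,e}$ be the category of the rings $R$ of ramification index $e$. Let $\CR^n_{p,e}$ be the category of the rings $A$ of Theorem \ref{ring}. In both, the morphisms are all ring homomorphisms. Write $\Proj_m$ for reduction modulo the $m$-th power of the maximal ideal.

\begin{proposition}\label{level}
Let $R_1,R_2\in\CC_{p,e}$ and $\phi:R_{1,(n)}\to R_{2,(n)}$. Then $\Lift(\phi)$ is the only homomorphism $g:R_1\to R_2$ with $\Proj_r(g)=\Proj_r(\phi)$. Consequently $\Lift$ respects composition, and $\Lift(\Proj_n(g))=g$ for every $g:R_1\to R_2$.
\end{proposition}

\begin{proof}
Lemma \ref{bound} gives $n/e-D(R_1)\ge r/e>M(R_1)$. By the first inequality and \eqref{error}, $\Proj_r(\Lift(\phi))=\Proj_r(\phi)$. By the second, any $g$ with $\Proj_r(g)=\Proj_r(\phi)$ is a lifting, and so equals $\Lift(\phi)$. The last sentence of the statement follows because $\Proj_r$ is a functor.
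\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 4.4]{LL}}]
There is a functor $\Lift:\CR^n_{p,e}\to\CC_{p,e}$ such that $\Lift(A)_{(n)}\cong A$ for every $A$, the functor $\Proj_1\circ\Lift$ is naturally isomorphic to $\Proj_1$, and $\Lift\circ\Proj_n$ is naturally isomorphic to the identity.
\end{theorem}

\begin{proof}
For each $A$, use Theorem \ref{ring} to choose a ring $\Lift(A)$ and an isomorphism $\iota_A:\Lift(A)_{(n)}\to A$. Send $\phi:A\to B$ to the lifting of $\iota_B^{-1}\phi\,\iota_A$. By Proposition \ref{level} this is a functor, and the maps $\Proj_1(\iota_A)$ are natural in $A$. For $R\in\CC_{p,e}$, the lifting of $\iota_{R_{(n)}}$ is an isomorphism $\eta_R:\Lift(R_{(n)})\to R$. Given $g:R\to R'$, both $g\circ\eta_R$ and $\eta_{R'}\circ\Lift(\Proj_n(g))$ are liftings of $\Proj_n(g)\circ\iota_{R_{(n)}}$, again by Proposition \ref{level}. So they are equal, and $\eta$ is natural.
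\end{proof}

\section{Ax--Kochen--Ershov principle for finitely ramified valued fields}\label{ake}

We now allow arbitrary value groups. The ramification index of a valued field of mixed characteristic $(0,p)$ is the number of elements $\gamma$ of its value group with $0<\gamma\le v(p)$. The field is finitely ramified if this number is finite.

\begin{theorem}[{cf.\ \cite[Theorem 5.2]{LL}}]
Let $K_1$ and $K_2$ be finitely ramified henselian valued fields of mixed characteristic $(0,p)$ with perfect residue fields, valuation rings $R_i$ and value groups $\Gamma_i$. Let $e$ be the ramification index of $K_1$, and let $n>e(1+2v_p(e))$. Then $K_1\equiv K_2$ if and only if $\Gamma_1\equiv\Gamma_2$ and $R_{1,(n)}\equiv R_{2,(n)}$.
\end{theorem}

\begin{proof}
The value group and the $n$-th residue ring are uniformly interpretable in these valued fields, which gives the forward direction. For the converse, recall that elementarily equivalent structures have isomorphic ultrapowers \cite{Sh}. After replacing $K_1$ and $K_2$ by ultrapowers, we may therefore assume $R_{1,(n)}\cong R_{2,(n)}$. The maximal ideal $\fm_i$ is principal and $p$ generates a power of it, so $R_i/\bigcap_j\fm_i^j$ is a discrete valuation ring of characteristic $0$. Its completion has the same residue rings as $R_i$. By Theorem \ref{ring} the two completions are isomorphic. Thus $K_1$ and $K_2$ have the same ramification index, and $R_{1,(j)}\cong R_{2,(j)}$ for every $j$. Fact \ref{basarab} finishes the proof.
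\end{proof}

\end{document}
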